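\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\ep{\varepsilon}
\def\ddb{\frac{\partial^2}{\partial w\partial\bar w}}

\begin{document}

\baselineskip=15pt

\title[An exact form of the Suita inequality]
{An exact form of the Suita inequality\\ and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bordered Riemann surface we express the ratio of the Bergman kernel to
the squared logarithmic capacity as the mean value, over the torus of
characters, of a quotient of two twisted Szeg\H o kernels. The Suita
inequality then becomes Jensen's inequality, and it acquires a converse
in terms of the critical values of the Green function. The method also
gives the one-dimensional proof of a lower bound for the Bergman kernel
asked for by B\l ocki and Zwonek. For their higher order Suita
inequalities we find the optimal converse on bounded regular plane
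domains, and the exact mean defect at almost every point.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a plane domain, or more generally a Riemann surface,
with a (negative) Green function $G_\Omega$. On a surface, derivatives,
lengths and the area $\lambda$ refer to a fixed holomorphic function $z$
without critical points, which exists by \cite{GN}. For $w\in\Omega$ we write
$G=G_\Omega(\cdot,w)$ and $\Omega_t=\{G<t\}$. By $K_\Omega(z,w)$ we denote
the Bergman kernel, $K_\Omega(w)=K_\Omega(w,w)$, and
$$c_\Omega(w)=\exp\lim_{z\to w}\big(G(z)-\log|z-w|\big)$$
is the logarithmic capacity. Suita \cite{S} deduced from Schiffer's formula
$\pi K_\Omega=2\,\partial^2G_\Omega/\partial z\partial\bar w$ that
\begin{equation}\label{lap}
 \ddb\log c_\Omega=\pi K_\Omega,
\end{equation}
and conjectured that
\begin{equation}\label{suita}
 c_\Omega^2\leq\pi K_\Omega.
\end{equation}
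This was proved forty years later by B\l ocki \cite{B1}, and for surfaces,
with the case of equality, by Guan and Zhou \cite{GZ}. These proofs and the
later ones \cite{B2}, \cite{BL} depend on weighted $L^2$ estimates for
$\bar\partial$ or on several complex variables.

Our first result identifies the ratio of the two sides of \eqref{suita}.
We call $\Omega$ \emph{finite} if it is a relatively compact domain with
real-analytic boundary in an open Riemann surface on which $z$ is defined
and has no critical points. The characters
$\alpha\colon\pi_1(\Omega)\to\{|\tau|=1\}$ then form a torus, with Haar probability
measure $d\alpha$. Let $H_\alpha$ be the Hardy space of multivalued holomorphic
functions with multiplier $\alpha$, that is the closure of those holomorphic
near $\overline\Omega$ in the norm
$$\|f\|^2=\frac1{2\pi}\int_{\partial\Omega}|f|^2|dz|.$$
Its reproducing kernel is the twisted Szeg\H o kernel $S_\alpha(z,w)$, and
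$$s_\alpha(w)=S_\alpha(w,w)=\sup\{|f(w)|^2\colon f\in H_\alpha,\ \|f\|\leq1\}.$$
By $\chi=\chi_w$ we denote the character of $B=e^{G+iG^*}$, where $G^*$ is
the harmonic conjugate. Finally,
$$\Pi(w)=\sum_{\nabla G(a)=0}|G(a)|$$
is the Parreau--Widom sum, critical points being counted with multiplicity.

\begin{thm}\label{thm1}
If $\Omega$ is finite and $w\in\Omega$ then
$$\frac{\pi K_\Omega(w)}{c_\Omega(w)^2}
  =\int\frac{s_\alpha(w)}{s_{\alpha\chi}(w)}\,d\alpha.$$
Moreover,
$$1\leq\frac{\pi K_\Omega(w)}{c_\Omega(w)^2}\leq\cosh 2\Pi(w),$$
and the first inequality is strict unless $\Omega$ is conformally a disc.
\end{thm}

The logarithm of the integrand has mean zero, so the lower bound is
Jensen's inequality. By exhaustion \eqref{suita} follows for every
$\Omega$. The upper bound extends to every regular $\Omega$, that is one with
all $\Omega_t$, $t<0$, relatively compact.

Behind Theorem \ref{thm1} is the fact that the basic objects of potential
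theory are recovered from the Szeg\H o kernels by averaging:

\begin{thm}\label{thm2}
If $\Omega$ is finite then for distinct $z,w\in\Omega$ and almost all
$\zeta\in\partial\Omega$
\begin{align}
 \log c_\Omega(w)&=\int\log s_\alpha(w)\,d\alpha,\label{m1}\\
 2G_\Omega(z,w)&=\int\log\Big(1-\frac{|S_\alpha(z,w)|^2}
       {s_\alpha(z)s_\alpha(w)}\Big)d\alpha,\label{m2}\\
 |\nabla G(\zeta)|&=\int\frac{|S_\alpha(\zeta,w)|^2}{s_\alpha(w)}\,d\alpha,
       \label{m3}\\
 \pi K_\Omega(z,w)&=\int S_\alpha(z,w)S_{\bar\alpha}(z,w)\,d\alpha.\label{m4}
\end{align}
The last formula also holds for $z=w$.
\end{thm}

Twisted Szeg\H o kernels go back to Widom \cite{W1}, \cite{W2} and
Abrahamse \cite{A}. It is known from Hejhal \cite{H} and Fay \cite{F} that
$S_\alpha S_{\bar\alpha}$ differs from $\pi K_\Omega$ by a kernel of finite rank
involving the Hessian of the logarithm of a theta function. Formula
\eqref{m4} says that this term has mean zero. Yamada \cite{Y} related the
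Suita conjecture to theta functions. We will not use them.

The monotonicity of $e^{2t}K_{\Omega_t}(w)$ in $t$, due to Berndtsson and
Lempert \cite{BL} (see also Guan \cite{G}), contains B\l ocki's bound \cite{B2}
\begin{equation}\label{blb}
 K_\Omega(w)\geq e^{2t}/\lambda(\Omega_t),\qquad t<0.
\end{equation}
B\l ocki and Zwonek \cite{BZ1} asked for a proof of \eqref{blb} within
the theory of one variable. We obtain one from \eqref{m3} and \eqref{m4}:

\begin{thm}\label{thm3}
If $\Omega$ is finite then $\Pi$ is smooth and superharmonic, and
$$-\ddb\Pi=\pi K_\Omega(w)-\frac1{2\pi}\int_{\partial\Omega}
   \frac{|\pi K_\Omega(\zeta,w)|^2}{|\nabla G(\zeta)|}\,|d\zeta|\geq0.$$
For arbitrary $\Omega$ the function $e^{2t}K_{\Omega_t}(w)$ is non-decreasing
on $(-\infty,0]$, and \eqref{blb} holds.
\end{thm}

Next, let $K^{(j)}_\Omega(w)$ be the supremum of $|f^{(j)}(w)|^2$ over
holomorphic $f$ vanishing to order at least $j$ at $w$ with
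$\int_\Omega|f|^2d\lambda\leq1$. Set
$$W_j=W_j(\Omega,w)=\frac{\pi K_\Omega^{(j)}(w)}{j!\,(j+1)!\,c_\Omega(w)^{2j+2}}.$$
The quantitative form of Wiegerinck's theorem in \cite{BZ1} is the inequality
$W_j\geq1$. We compare $W_j$ with Widom's extremal quantity
$$m(\alpha)=\min\Big\{\int_{\partial\Omega}|h|^2d\omega\colon
   h\in H_\alpha,\ |h(w)|=1\Big\},$$
where $\omega$ is the harmonic measure at $w$.

\begin{thm}\label{thm4}
If $\Omega$ is finite then for $j=0,1,\dots$
$$1\leq\int\frac{s_\alpha(w)}{s_{\alpha\chi^{j+1}}(w)}\,d\alpha
   \leq W_j\leq m(\chi^{j+1}),$$
and $W_j/m(\chi^{j+1})\to1$ as $j\to\infty$.
\end{thm}

This leads to the optimal converse, with no restriction on the connectivity:

\begin{thm}\label{thm5}
Let $\Omega$ be a bounded regular domain in $\mathbb C$. Then
$W_j\leq e^{2\Pi(w)}$ for all $j$ and $w$. For almost every $w$, whether
$\Pi(w)$ is finite or not,
$$\sup_jW_j=e^{2\Pi(w)},\qquad
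  \lim_{J\to\infty}\frac1J\sum_{j<J}\log W_j=\Pi(w).$$
If $\Omega$ is finite then for almost every $w$ the arithmetic means of the
sequence
$$\frac{K_\Omega^{(j+1)}(w)}{(j+1)(j+2)K_\Omega^{(j)}(w)},\qquad j=0,1,\dots,$$
converge to $\pi K_\Omega(w)$, and its geometric means converge to $c_\Omega(w)^2$.
\end{thm}

Thus, at almost every point, the inequalities $W_j\geq1$ can be reversed up to
a constant exactly on Parreau--Widom domains. Theorems \ref{thm4} and
\ref{thm5} are Bergman kernel counterparts of the results for extremal
polynomials in \cite{W1} and \cite{CSZ}.

We stress that \eqref{suita}, its case of equality, the inequality $W_j\geq1$
and the monotonicity in Theorem \ref{thm3} are known, and only their proofs
here are new. The identities, the superharmonicity of $\Pi$, the upper bounds
and the limit formulas are new as far as we know. All results are
one-dimensional. We do not settle the part of Wiegerinck's problem in
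$\mathbb C^2$ left open in \cite{Yu}.

\section{Twisted Szeg\H o kernels}

In this section $\Omega$ is finite and $w\in\Omega$. Multivalued functions are
evaluated at a fixed lift of $w$, and $c$, $\Pi$, $s_\alpha$ without an argument
stand for the values at $w$. The function $B$ is holomorphic near
$\overline\Omega$, its only zero is $w$, and $|B'(w)|=c$. On $\partial\Omega$ we
have $|B|=1$, $|B'|=|\nabla G|>0$ and $2\pi\,d\omega=|B'||dz|$. Hence
multiplication by $B$ is an isometry of $H_{\alpha/\chi}$ onto
$\{f\in H_\alpha\colon f(w)=0\}$.

Choose holomorphic 1-forms $\theta_k$ near $\overline\Omega$ whose periods are
dual to a basis of $H_1(\Omega,\mathbb Z)$. For real $x_k$ the zero-free function
$$e_\gamma=\exp\Big(2\pi i\sum_k x_k\int\theta_k\Big)$$
has the character $\gamma=(e^{2\pi ix_k})_k$, and $H_{\alpha\gamma}=e_\gamma H_\alpha$.
As $x\to0$ we have $|e_\gamma|\to1$ uniformly on $\overline\Omega$. The kernel
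$S_{\alpha\gamma}(\cdot,w)/(e_\gamma\overline{e_\gamma(w)})$ reproduces $H_\alpha$
with respect to the weight $|e_\gamma|^2$, so it tends to $S_\alpha(\cdot,w)$ in
$H_\alpha$. It follows that $s_\alpha(w)$ is positive and continuous in
$(\alpha,w)$. It also follows that $|S_\alpha(\cdot,w)|^2$ and the single-valued
function $S_\alpha(\cdot,w)S_{\bar\alpha}(\cdot,w)$ depend continuously on
$\alpha$ as elements of $L^1(\partial\Omega)$.

We will use the F. and M. Riesz theorem for bordered surfaces \cite{Re},
\cite{Ro}: a function $g\in L^2(\partial\Omega)$ belongs to $H_1$ (the space for
the trivial character) if and only if $\int_{\partial\Omega}fg\,dz=0$ for all
$f\in H_1$. After multiplication by $e_\alpha$ it says that the annihilator of
$H_\alpha$ in this pairing is $H_{\bar\alpha}$.

Let $u$ be the harmonic extension of $\log|B'|$ from $\partial\Omega$, put
$R=e^{(u+iu^*)/2}$, and let $\rho$ be the character of $R$. Then
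\begin{equation}\label{pj}
 \log|B'|=u+\sum_{\nabla G(a)=0}G_\Omega(\cdot,a),\qquad
 |R(w)|^2=e^{u(w)}=c\,e^{\Pi}.
\end{equation}

The first part of the next lemma is Garabedian's duality \cite{Ga} in the
form used by Widom \cite{W1}.

\begin{lem}\label{lem}
For every character $\alpha$ and $z\in\Omega$ we have
\begin{gather}
 s_\alpha s_{\chi/\alpha}=c^2,\label{dual}\\
 1-\frac{|S_\alpha(z,w)|^2}{s_\alpha(z)s_\alpha(w)}
   =|B(z)|^2\,\frac{s_{\alpha/\chi}(z)}{s_\alpha(z)},\label{split}\\
 \Big(\ddb\log s_\alpha\Big)(w)=s_{\alpha/\chi}\,s_{\chi/\alpha},\label{toda}\\
 c\,e^{-\Pi}\leq s_\alpha\leq c\,e^{\Pi}.\label{range}
\end{gather}
Equality on the right of \eqref{range} holds exactly for $\alpha=\rho$.
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, $s_\alpha$ is the least value of $\|g\|^2$ among
square integrable $g$ on $\partial\Omega$ with multiplier $\bar\alpha$ such that
$$f(w)=\frac1{2\pi i}\int_{\partial\Omega}fg\,dz,\qquad f\in H_\alpha.$$
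By the residue theorem $g=h/B$ has this property if $h\in H_{\chi/\alpha}$ and
$h(w)=B'(w)$. Two admissible $g$ differ by an element of $H_{\bar\alpha}$, so
there are no others. The least value of $\|h\|^2$ is $c^2/s_{\chi/\alpha}$,
and \eqref{dual} follows.

The orthogonal decomposition
$H_\alpha=\mathbb C\,S_\alpha(\cdot,w)\oplus BH_{\alpha/\chi}$ gives
$$s_\alpha(z)=|S_\alpha(z,w)|^2/s_\alpha(w)+|B(z)|^2s_{\alpha/\chi}(z),$$
which is \eqref{split}. Hence, near $w$, the function $\log s_\alpha(z)$ differs
by a harmonic function from
$$-\log\Big(1-|B(z)|^2\frac{s_{\alpha/\chi}(z)}{s_\alpha(z)}\Big)
  =c^2\,\frac{s_{\alpha/\chi}}{s_\alpha}\,|z-w|^2+O(|z-w|^3).$$
Together with \eqref{dual} this proves \eqref{toda}.

For $f\in H_\alpha$ we have
$$\|f\|^2=\int_{\partial\Omega}|f/R|^2d\omega\geq|f(w)/R(w)|^2,$$
with equality only if $f/R$ is constant. In view of \eqref{pj} this gives the
upper bound in \eqref{range} and the last statement. The lower bound now
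follows from \eqref{dual}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
The Haar measure is invariant under $\alpha\mapsto\chi/\alpha$ and
$\alpha\mapsto\alpha/\chi$. Integrating the logarithms of \eqref{dual} and
\eqref{split} we therefore get \eqref{m1} and \eqref{m2}.

By \eqref{toda} and the same invariance, for every $w$
$$\int\ddb\log s_\alpha(w)\,d\alpha=\int s_\alpha(w)s_{\bar\alpha}(w)\,d\alpha.$$
The integrand on the left is non-negative and the right-hand side is continuous
in $w$. So Fubini's theorem allows us to differentiate \eqref{m1} under the
integral sign in the sense of distributions. By \eqref{lap} we obtain
\eqref{m4} for $z=w$. Both sides of \eqref{m4} are holomorphic in $z$ and
antiholomorphic in $w$, so they agree everywhere.

To prove \eqref{m3} set
$$p_\alpha=|S_\alpha(\cdot,w)|^2/s_\alpha,\qquad p=\int p_\alpha\,d\alpha,$$
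and write $d\sigma=|dz|/2\pi$ on $\partial\Omega$. Then $p_\alpha d\sigma$ and
$p\,d\sigma$ are probability measures. Let $v$ be real and harmonic near
$\overline\Omega$, and let $\gamma$ be the character of $E=e^{(v+iv^*)/2}$.
Testing the definition of $s_{\alpha\gamma}$ with $E\,S_\alpha(\cdot,w)$ we get
$$s_{\alpha\gamma}\int_{\partial\Omega}e^vp_\alpha\,d\sigma\geq e^{v(w)}s_\alpha.$$
Take logarithms and integrate in $\alpha$. The terms with $s_{\alpha\gamma}$ and
$s_\alpha$ cancel, and by Jensen's inequality
$$v(w)\leq\log\int_{\partial\Omega}e^vp\,d\sigma.$$
Replacing $v$ by $\ep v$ and letting $\ep\to0$ from both sides we find that
$v(w)=\int vp\,d\sigma$. Such $v$ are dense among continuous functions on
$\partial\Omega$. Hence $p\,d\sigma=d\omega$, which is \eqref{m3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{dual} we have $s_{\bar\alpha}=c^2/s_{\alpha\chi}$, so the identity is
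\eqref{m4} on the diagonal. Since $\log(s_\alpha/s_{\alpha\chi})$ has mean zero,
the integral is at least 1. If it equals 1 then $s_{\alpha\chi}=s_\alpha$ for all
$\alpha$. As $\rho$ is the only point of maximum of $s_\alpha$, we get $\chi=1$.
Then $B$ is a single-valued proper map onto the disc with one simple zero, and
so it is conformal.

Finally, by the Cauchy--Schwarz inequality, \eqref{dual} and \eqref{range},
$$\pi K_\Omega(w)\leq\int s_\alpha^2\,d\alpha
  =\frac12\int\Big(s_\alpha^2+\frac{c^4}{s_\alpha^2}\Big)d\alpha
  \leq c^2\cosh2\Pi.\qedhere$$
\end{proof}

If $\Omega$ is regular and $t<0$ is a regular value of $G$, then $\Omega_t$ is
finite, with Green function $G-t$, capacity $e^{-t}c$ and Parreau--Widom sum
\begin{equation}\label{pit}
 \Pi_t=\sum_{\nabla G(a)=0}\max\{t-G(a),0\}.
\end{equation}
This increases to $\Pi$ as $t\to0$. Since $K_\Omega\leq K_{\Omega_t}$, the upper
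bound of Theorem \ref{thm1} holds for $\Omega$ as well.

\section{Proof of Theorem \ref{thm3}}

Let $\Omega$ be finite and keep the notation $p_\alpha$, $d\sigma$. The integral
in \eqref{m4}, as a function of $z$, converges in the Hardy space $H^1$. So
\eqref{m4} also holds almost everywhere on $\partial\Omega$. There, by the
Cauchy--Schwarz inequality and \eqref{m3},
$$|\pi K_\Omega(\cdot,w)|^2
  \leq\Big(\int\sqrt{p_\alpha p_{\bar\alpha}s_\alpha s_{\bar\alpha}}\,d\alpha\Big)^2
  \leq|\nabla G|\int p_{\bar\alpha}\,s_\alpha s_{\bar\alpha}\,d\alpha.$$
Divide by $|\nabla G|$ and integrate over $\partial\Omega$. Since
$\int p_{\bar\alpha}d\sigma=1$, we obtain from \eqref{m4}
\begin{equation}\label{key}
 \int_{\partial\Omega}\frac{|\pi K_\Omega(\cdot,w)|^2}{|\nabla G|}\,d\sigma
 \leq\pi K_\Omega(w).
\end{equation}

The Poisson kernel $P(\zeta,w)=|\nabla G(\zeta)|$ is smooth, positive and
harmonic in $w$. By Schiffer's formula
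$|\partial P/\partial\bar w|=|\pi K_\Omega(\zeta,w)|$. The second equality in
\eqref{pj} can be written as
$$\log c_\Omega(w)+\Pi(w)=\int_{\partial\Omega}P\log P\,d\sigma.$$
Hence $\Pi$ is smooth. The mixed derivative
$\partial^2/\partial w\partial\bar w$ of $P\log P$ is
$|\partial P/\partial\bar w|^2/P$, so the first part of the theorem follows
from \eqref{lap} and \eqref{key}.

Put $k(t)=K_{\Omega_t}(w)$, with $\Omega$ still finite. We first check that $k$
is locally Lipschitz on $(-\infty,0]$. Let $t_0\leq t<t'\leq0$, and let $D$ be a
coordinate disc about $w$, relatively compact in $\Omega_{t_0}$. The function
$v=G_{\Omega_t}-G_{\Omega_{t'}}$ is non-negative on $\Omega_t\times\Omega_t$ and
harmonic in each variable. For $z\in\partial\Omega_t$ and $y\in D$, Harnack's
inequality in $y$ gives
$$v(z,y)=-G_{\Omega_{t'}}(z,y)\leq-C\,G_{\Omega_{t'}}(z,w)=C(t'-t),$$
where $C$ depends only on $D$ and $t_0$. By the maximum principle the same
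bound holds on $D\times D$. Interior estimates for harmonic functions and
Schiffer's formula now give $|k(t)-k(t')|\leq C'(t'-t)$.

If $t<0$ is a regular value of $G$, then $f=K_{\Omega_t}(\cdot,w)$ is holomorphic
near $\overline{\Omega_t}$. By the co-area formula and \eqref{key} for $\Omega_t$,
as $\ep\downarrow0$,
$$\int_{\Omega_{t+\ep}}|f|^2d\lambda
  =k(t)+\ep\int_{\partial\Omega_t}\frac{|f|^2}{|\nabla G|}|dz|+o(\ep)
  \leq(1+2\ep)k(t)+o(\ep).$$
Since $f(w)=k(t)$, this yields $k(t+\ep)\geq(1-2\ep)k(t)+o(\ep)$. Thus
$k'\geq-2k$ almost everywhere, and $e^{2t}k(t)$ is non-decreasing.

An arbitrary $\Omega$ is an increasing union of finite domains. Their Green
functions decrease to $G$, so their sublevel sets increase to $\Omega_t$ and the
Bergman kernels converge. Hence the monotonicity holds for $\Omega$. Testing
with a constant gives $K_{\Omega_t}(w)\geq1/\lambda(\Omega_t)$, and \eqref{blb}
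follows. \qed

\section{Bounds for $K_\Omega^{(j)}$}

In this section we prove Theorems \ref{thm4} and \ref{thm5}. For finite
$\Omega$ we have $\int|h|^2d\omega=\|hR\|^2$, and therefore
\begin{equation}\label{ms}
 m(\alpha)=c\,e^\Pi/s_{\alpha\rho}.
\end{equation}
Let $\delta=\chi\rho^{-2}$. This is the character of $\Delta=B'/R^2$, and
$\log|\Delta|=\sum_a G_\Omega(\cdot,a)$ by \eqref{pj}. From \eqref{m1} and Lemma
\ref{lem} we see that $m$ is continuous and
\begin{equation}\label{mprop}
\begin{gathered}
 1=m(1)\leq m(\alpha)\leq m(\delta)=e^{2\Pi},\\
 m(\alpha)\,m(\delta/\alpha)=e^{2\Pi},\qquad\int\log m(\alpha)\,d\alpha=\Pi.
\end{gathered}
\end{equation}
For $h\in H_\beta$, by \eqref{dual} and \eqref{ms},
\begin{equation}\label{mdual}
 \int_{\partial\Omega}|h/B'|^2d\omega=\|h/R\|^2
 \geq\frac{|h(w)|^2}{c\,e^\Pi s_{\beta/\rho}}
 =\frac{|h(w)|^2}{c^2\,m(\chi/\beta)},
\end{equation}
and equality holds for some $h\neq0$.

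Now let $\Omega$ be regular. For a regular value $t$ we denote by $\omega_t$,
$m_t$, $\Delta_t$, $\delta_t$ the corresponding objects for $\Omega_t$.
Characters are restricted to smaller domains without change of notation. By
subharmonicity $\int|h|^2d\omega_t$ is non-decreasing in $t$, and hence so is
$m_t(\alpha)$.

A function vanishing to order at least $j$ at $w$ has the form $f=hB^j$, where
$h$ is holomorphic with character $\chi^{-j}$. Then
$|f^{(j)}(w)|=j!\,c^j|h(w)|$, and by the co-area formula
$$\int_\Omega|f|^2d\lambda=\frac\pi{j+1}\int M_h\,d\nu_j,\qquad
  M_h(t)=\int_{\partial\Omega_t}|h/B'|^2d\omega_t,$$
where $d\nu_j=2(j+1)e^{2(j+1)t}dt$ is a probability measure on $(-\infty,0)$.
Thus
\begin{equation}\label{wj}
 W_j=\sup_h\frac{|h(w)|^2}{c^2\int M_h\,d\nu_j}.
\end{equation}
On passing to $\Omega_t$ both $B$ and $c$ are multiplied by $e^{-t}$. So
\eqref{mdual} gives $c^2M_h(t)\geq|h(w)|^2/m_t(\chi^{j+1})$, and by Jensen's
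inequality
\begin{equation}\label{up}
 \log W_j\leq\int\log m_t(\chi^{j+1})\,d\nu_j(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm4}]
The first inequality is Jensen's. The last follows from \eqref{up}, since
$m_t\leq m$.

For the middle one, iterate the decomposition from the proof of Lemma
\ref{lem}. It shows that the functions
$$\varphi_{\alpha,i}=B^iS_{\alpha\chi^{-i}}(\cdot,w)/\sqrt{s_{\alpha\chi^{-i}}},
  \qquad i=0,1,\dots,$$
form an orthonormal basis of $H_\alpha$. The function $\varphi_{\alpha,i}$
vanishes to order $i$ at $w$, and its leading Taylor coefficient has squared
modulus $c^{2i}s_{\alpha\chi^{-i}}$. By the Hahn--Banach theorem,
$K^{(j)}_\Omega(w)/j!^2$ is the least squared norm on the Bergman space of a
functional
$$\ell f=f^{(j)}(w)/j!+\sum_{k<j}a_kf^{(k)}(w).$$
Apply $\ell$ to \eqref{m4} in both variables and keep only the terms of total
order $j$. Using \eqref{dual} we get
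\begin{align*}
 \pi\|\ell\|^2&=\int\sum_{i,k\geq0}
      |\ell(\varphi_{\alpha,i}\,\varphi_{\bar\alpha,k})|^2d\alpha
  \geq c^{2j}\sum_{i+k=j}\int s_{\alpha\chi^{-i}}\,s_{\bar\alpha\chi^{-k}}\,d\alpha\\
  &=c^{2j+2}\sum_{i+k=j}\int\frac{s_{\alpha\chi^{-i}}}{s_{\alpha\chi^{k+1}}}\,d\alpha
  =(j+1)\,c^{2j+2}\int\frac{s_\alpha}{s_{\alpha\chi^{j+1}}}\,d\alpha,
\end{align*}
as required.

The torus is compact, so it is enough to prove the last statement along a
subsequence for which $\gamma_j=\chi^{-j}/\beta\to1$ for some character $\beta$.
Take $h$ with character $\beta$, holomorphic near $\overline\Omega$, and use
$he_{\gamma_j}$ in \eqref{wj}. We have $|e_{\gamma_j}|\to1$ uniformly and
$M_h(t)\to M_h(0)$ as $t\to0$. For fixed $\ep>0$ the contribution of $t<-\ep$ to
$\int M_hd\nu_j$ is $O\big((j+1)e^{-2j\ep}\big)$. Hence
$$\liminf W_j\geq\frac{|h(w)|^2}{c^2M_h(0)}.$$
The supremum of the right-hand side over $h$ is
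$m(\chi/\beta)=\lim m(\chi^{j+1})$, because \eqref{mdual} is sharp.
\end{proof}

For domains which are not finite we will need the following result of
B\l ocki and Zwonek \cite{BZ2}: for a plane domain, $e^{2(j+1)t}K^{(j)}_{\Omega_t}(w)$
is non-decreasing in $t$. In our notation it gives
\begin{equation}\label{mono}
 W_j(\Omega,w)\geq W_j(\Omega_t,w).
\end{equation}
This is the only place where we rely on a result obtained by $L^2$ methods.

\begin{proof}[Proof of Theorem \ref{thm5}]
The bound $W_j\leq e^{2\Pi}$ follows from \eqref{up}, \eqref{mprop} and
\eqref{pit}.

We now choose $w$. Consider a finite family of disjoint nonempty compact sets
$E_1,\dots,E_N$, each relatively open in $\mathbb C\setminus\Omega$. There are only
countably many such families. Let $u_k$ be harmonic in $\Omega$, with boundary
values 1 on $E_k\cap\partial\Omega$ and 0 elsewhere. Since $\Omega$ is bounded, the
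functions $1,u_1,\dots,u_N$ are linearly independent. A nontrivial integer
combination of them therefore vanishes only on a set of measure zero. So for
almost every $w$ the numbers $1,u_1(w),\dots,u_N(w)$ are rationally independent
for all the families. Fix such a $w$.

Let $t$ be a regular value of $G$. By the maximum principle every bounded
component of $\mathbb C\setminus\Omega_t$ meets $\mathbb C\setminus\Omega$, and these
intersections form a family as above. The boundaries of the components are a
basis of $H_1(\Omega_t,\mathbb Z)$. With a suitable orientation, Green's formula
shows that $\chi$ takes the values $e^{2\pi iu_k(w)}$ on them. By Weyl's theorem
the powers of $\chi$ are equidistributed in the character torus of $\Omega_t$. If
$\Omega$ is finite, the same is true for $t=0$.

By \eqref{mono} and Theorem \ref{thm4} we have
$W_j\geq(1+o(1))\,m_t(\chi^{j+1})$. Equidistribution and \eqref{mprop} give
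$$\sup_jW_j\geq e^{2\Pi_t},\qquad
  \liminf_{J\to\infty}\frac1J\sum_{j<J}\log W_j\geq\Pi_t.$$
Letting $t\to0$ we obtain the formula for the supremum and one half of the
limit formula.

For the other half we may assume that $\Pi<\infty$. Fix a regular value $t$.
For regular values $r\in(t,0)$ the functions
$$\log|\Delta_r|=\sum_{\nabla G(a)=0,\ G(a)<r}G_{\Omega_r}(\cdot,a)$$
decrease in $r$, and at $w$ they are at least $-\Pi$. By Harnack's theorem they
converge as $r\to0$, locally uniformly on $\Omega_t$ away from the critical points
of $G$. So the periods of their conjugates converge, and the restriction of
$\delta_r$ to $\Omega_t$ tends to a character $\eta$. By \eqref{mprop} and the
inequality $m_r\geq m_t$,
$$\log m_r(\chi^{j+1})=2\Pi_r-\log m_r(\delta_r\chi^{-j-1})
  \leq2\Pi-\log m_t(\delta_r\chi^{-j-1}).$$
The measures $\nu_j$ concentrate at 0, the function $\log m_t$ is uniformly
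continuous, and $\log m_r\leq2\Pi$ for all $r$. Therefore \eqref{up} gives
$$\log W_j\leq2\Pi-\log m_t(\eta\chi^{-j-1})+o(1),\qquad j\to\infty.$$
By equidistribution the upper limit of $J^{-1}\sum_{j<J}\log W_j$ is at most
$2\Pi-\Pi_t$, and it remains to let $t\to0$.

Finally, let $\Omega$ be finite. By Theorem \ref{thm4} and \eqref{ms},
$$\frac{K_\Omega^{(j+1)}(w)}{(j+1)(j+2)K_\Omega^{(j)}(w)}=c^2\,\frac{W_{j+1}}{W_j}
  =(1+o(1))\,c^2\,\frac{s_{\rho\chi^{j+1}}}{s_{\rho\chi^{j+2}}}.$$
The arithmetic means tend to $c^2\int s_\alpha/s_{\alpha\chi}\,d\alpha$, which is
$\pi K_\Omega(w)$ by Theorem \ref{thm1}. The geometric means are
$c^2(W_J/W_0)^{1/J}$, and they tend to $c^2$ because $1\leq W_J\leq e^{2\Pi}$.
\end{proof}

\end{document}
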